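\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\cert}{Certificate}

\title{Positivity Proofs for Third-Order Holonomic Sequences\\
via Logarithmic Test Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hagihara recently gave explicit conditions on rational functions $P$ and $Q$
under which the recurrence $f(n+3)=f(n+2)+P(n)f(n+1)+Q(n)f(n)$ has a robustly
ultimately positive solution. The conditions reach the critical cases in which
the dominant root is double or triple. We give a simpler proof of the full
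theorem. It consists of a Sturm-type comparison lemma and one leading-order
computation on the sequences $a^n n^s(\log n)^\alpha$.

The same two lemmas lead to a short proof of Hagihara's theorem on deciding
positivity outside an exceptional plane, for a larger class of recurrences.
\end{abstract}

\section{Introduction}

Write $\N=\{0,1,2,\dots\}$. A real sequence is \emph{holonomic} if it obeys a
linear recurrence whose coefficients are rational functions of the index. Our
subject is the third-order recurrence
\begin{equation}\label{eq:rec}
  f(n+3)=f(n+2)+P(n)f(n+1)+Q(n)f(n)\qquad(n\in\N),
\end{equation}
where $P,Q\in\R(x)$ have no poles in $\N$. A shift and a positive rescaling
bring any third-order holonomic recurrence to this form, provided that its
coefficient of $f(n+2)$ is eventually positive \cite[\S2.2]{Hag26}.

\begin{definition}
A solution $f$ of \eqref{eq:rec} is \emph{positive} if all its terms are
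greater than $0$, and \emph{ultimately positive} if all but finitely many are.
It is \emph{robustly ultimately positive} if all initial values in some
neighbourhood of $(f(0),f(1),f(2))$ give ultimately positive solutions.
\end{definition}

When $P$ and $Q$ have finite limits $p_0$ and $q_0$, the roots of
$z^3-z^2-p_0z-q_0$ of largest modulus are called \emph{dominant}. If a dominant
root is multiple, the limits alone do not determine whether positive solutions
exist, and the lower-order terms of $P$ and $Q$ matter.

\subsection{Previous research}

\subsubsection{Positive solutions and procedures for proving positivity}

Automatic positivity proofs by induction go back to Gerhold and
Kauers~\cite{GK05}, and Kauers and Pillwein~\cite{KP10} studied their
termination. Ibrahim and Salvy~\cite{IS24} decide positivity outside a
hyperplane of initial values when the dominant root is unique and simple; see
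also Li~\cite{Li26}. Ibrahim~\cite{Ibr25} treats some recurrences with several
dominant roots, and Hagihara and Kawamura~\cite{HK25} treat order two.

The closest work is that of Hagihara~\cite{Hag26}, whose main theorem is
Theorem~\ref{thm:main} below. The proof there, the only one we know of, uses the
scaled difference $\Delta_Sf(n)=f(n+1)-S(n)f(n)$. It constructs rational
functions $S$ and $L$ such that positivity of $f$, $\Delta_Sf$ and
$\Delta_L\Delta_Sf$ passes from $n$ to $n+1$. The function $L$ comes from a sharp
criterion for second-order recurrences. The function $S$ is constructed
separately in three cases. Each time it is substituted into two nonlinear
expressions, and a free coefficient is tuned using expansions that go as far as
$x^{-4}$.

\subsubsection{Comparison methods}

Our tools come from oscillation theory. Comparison with an Euler equation is due
to Kneser~\cite{Kne93}; for third-order differential equations see
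Hanan~\cite{Han61}. Logarithmic refinements of Kneser's test are due to Weber,
Hartman~\cite{Har48} and Hille~\cite{Hil48}, and Luef and Teschl~\cite{LT01} treat
Kneser's test for second-order difference equations. Controlling an equation of
order three by two functions that satisfy only inequalities is the idea of the
Hartman--Levin disconjugacy criterion (see \cite{Cop71}, and \cite{Har78} for
disconjugacy of difference equations). We borrow these ideas, but no proof below
relies on a cited result.

\subsection{Contributions}

First, we reprove Theorem~\ref{thm:main} with unchanged hypotheses and
conclusion. The second-order criterion, the nonlinear expansions and the tuned
coefficients all disappear. We apply the recurrence to one explicit family of
sequences, which is a linear computation needed only to leading order. The three
critical cases then differ only in the coefficients of a polynomial of degree at
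most three.

Second, we derive a procedure for proving positivity
(Theorem~\ref{thm:procedure}). It covers all recurrences of
\cite[Theorem~3.6]{Hag26} and further ones, including the triple-root
case~(II-3).

We keep the shape of Hagihara's certificate, the argument for case~(I), and the
description of the exceptional plane by a growth bound. Our certificate contains
logarithms, whereas Hagihara's is rational, so our procedure checks it by
interval arithmetic. We do not revisit the partial converses in
\cite[Theorems~3.4 and~3.5]{Hag26}.

\section{Preliminaries}

We use the asymptotic orders of \cite{Hag26}. An inequality between
$F,G\in\R(x)$ is meant for all large $x$. We write $F\succeq_dG$ if
$F>G+Mx^{-d}$ for some $M\in\R$, and $F\succ_dG$ if this holds for every
$M\in\R$. The symbols $\preceq_d$ and $\prec_d$ denote the reversed relations.
The forward difference is $\Delta h(n)=h(n+1)-h(n)$.

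If $P$ is bounded at infinity, we expand it as
$P(x)=p_0+p_1/x+p_2/x^2+p_3/x^3+O(x^{-4})$. For $p_0\ge-\frac13$ we put
$\sigma=\sqrt{1+3p_0}$ and $a=(1+\sigma)/3$, so that
\begin{equation}\label{eq:a}
  3a-1=\sigma,\qquad 3a^2-2a=p_0,\qquad a+p_0=a\sigma .
\end{equation}

\section{Results}

\subsection{Robustly ultimately positive solutions}

\begin{theorem}[{Hagihara \cite[Theorem~3.1]{Hag26}}]\label{thm:main}
Suppose that $0\notin Q(\N)$. Each of the following conditions implies that
\eqref{eq:rec} has a robustly ultimately positive solution.
\begin{itemize}
\item[\textup{(I)}] $1\le\lim_{x\to\infty}P(x)\le\infty$ and $Q\ge-P$.
\item[\textup{(II)}] $-\frac13-\frac1{9x^2}\preceq_3P\prec_2 1-\frac2x$ and
$Q\succeq_dR_P$, with $d$ and $R_P$ given by the following cases.
\begin{itemize}
\item[\textup{(II-1)}] For $p_0>-\frac13$: \ $d=3$ and
\[
  R_P=a^3-a^2-p_0a-\frac{p_1a}{x}-\frac b{x^2},\qquad
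  b=p_2a+\frac{(a+p_0+p_1)^2}{4\sigma}.
\]
\item[\textup{(II-2)}] For $p_0=-\frac13$ and $p_1>0$: \ $d=2$ and
$R_P=\frac1{27}-\frac{p_1}{3x}$.
\item[\textup{(II-3)}] For $p_0=-\frac13$ and $p_1=0$: \ $d=4$ and
\[
  R_P=\frac1{27}-\frac{p_2}{3x^2}-\frac c{x^3},\qquad
  c=\frac{p_2+p_3}3+\frac2{81\sqrt3}(1+9p_2)^{3/2}.
\]
\end{itemize}
\end{itemize}
\end{theorem}

The lower bound on $P$ in (II) says that one of the three cases applies, with
$p_2\ge-\frac19$ in (II-3). The upper bound says that either $a<1$, or $a=1$ and
$p_1<-2$.

\subsection{A procedure for proving positivity}

\begin{theorem}\label{thm:procedure}
There is a procedure that takes $P,Q\in(\overline\Q\cap\R)(x)$ satisfying the
condition below, together with real algebraic initial values, and that correctly
reports whether $f$ is positive whenever it halts.
\begin{description}
\item[Coefficient condition] $0\notin Q(\N)$, $P\le0$, and \textup{(II)} holds.
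\item[Termination] There is a linear subspace $H(P,Q)\subseteq\R^3$ of dimension
at most $2$ such that the procedure runs forever exactly when $f$ is positive
and $(f(0),f(1),f(2))\in H(P,Q)$.
\end{description}
\end{theorem}

In \cite[Theorem~3.6]{Hag26} this conclusion is obtained for $0\notin Q(\N)$
under either of the assumptions
\begin{enumerate}
\item[(1)] $P\succeq_3-\frac14-\frac1{16x^2}$ and $P\le0<Q$;
\item[(2)] $P\not\succeq_3-\frac14-\frac1{16x^2}$, $P\succ_2-\frac13$ and
$Q\succeq_dR_P$.
\end{enumerate}
Both imply our coefficient condition. For (2) this is clear, as
$p_0\le-\frac14$. For (1) it is enough to see that $R_P\le0$. The constant term
of $R_P$ is $a^2(1-2a)$, which is negative if $p_0>-\frac14$. If $p_0=-\frac14$,
then $R_P=-p_1/(2x)-b/x^2$, and either $p_1>0$, or $p_1=0$ and
$b=p_2/2+1/32\ge0$.

\section{Method}\label{sec:method}

We compare solutions with explicit sequences that solve \eqref{eq:rec} for a
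different coefficient $Q$. For a sequence $w$ that is positive for $n\ge N$, this
coefficient is
\[
  Q_w(n):=\frac{w(n+3)-w(n+2)-P(n)w(n+1)}{w(n)} .
\]

\begin{definition}\label{def:test}
Such a $w$ is a \emph{test sequence from $N$ on} if $Q_w(n)\le Q(n)$ for all
$n\ge N$ and one of the following holds on the whole range $n\ge N$.
\begin{itemize}
\item[(a)] $Q_w(n)<0$, and $w$ is non-increasing.
\item[(b)] $0<Q_w(n)\le Q_v(n)$ for a positive sequence $v$ such that $v/w$ is
strictly decreasing.
\end{itemize}
In case (a) put $\lambda=0$. In case (b) put $u=-\Delta(v/w)>0$ and
$\lambda(n)=u(n+1)/u(n)$.
\end{definition}

Given a test sequence $w$ and a solution $f$, we always write $h=f/w$ and
$y=\Delta h$. The positivity certificate is
\begin{equation}\label{eq:cert}
  \cert(n):\qquad h(n)>0\ \land\ y(n)>0\ \land\ y(n+1)>\lambda(n)y(n).
\end{equation}
Up to a positive factor, $y$ is Hagihara's $\Delta_Sf$ with $S(n)=w(n+1)/w(n)$.
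The work of constructing $L$ is done here by $v$.

Under (II) we take $v(n)=a^nn^s$, with $s$ chosen so that $Q_v$ is at most $Q$
up to an error $O(n^{-m-1})$, where $m$ is $2$ or $3$. Multiplying $v$ by a
suitable power of $\log n$ lowers $Q_v$ by about $n^{-m}$ divided by a power of
$\log n$. This gain absorbs the error, whatever its coefficient is, so the error
never has to be computed.

\section{Proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We deduce the theorem from two lemmas, which are proved in
Sections~\ref{sec:comparison} and~\ref{sec:test}.

\subsubsection{From test sequences to positive solutions}

\begin{lemma}\label{lem:comparison}
If $w$ is a test sequence from $N$ on, then every solution of \eqref{eq:rec}
satisfies $\cert(n)\Rightarrow\cert(n+1)$ for all $n\ge N$.
\end{lemma}

\begin{lemma}\label{lem:test}
Assume \textup{(II)}. There are $s\in\R$ and an interval $J\in\{(0,1),(1,2)\}$
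such that, for every $\alpha\in J$, the sequence $w(n)=a^nn^s(\log n)^\alpha$ is
a test sequence from some $N$ on. In case \textup{(b)} one can take
$v(n)=a^nn^s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (I), the constant $w=1$ has $Q_w=-P<0$ and $Q_w\le Q$, so it is a test
sequence of type (a) from some $N$ on. Under (II), Lemma~\ref{lem:test} provides
a test sequence. Since $0\notin Q(\N)$, the linear map from the initial values to
$(h(N),y(N),y(N+1))$ is bijective. Hence $\cert(N)$ holds on a nonempty open set
of initial values. By Lemma~\ref{lem:comparison}, all the corresponding solutions
are positive for $n\ge N$.
\end{proof}

\subsubsection{The comparison lemma}\label{sec:comparison}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Multiply the identity $w(n+3)=w(n+2)+P(n)w(n+1)+Q_w(n)w(n)$ by $h(n+1)$ and
subtract it from \eqref{eq:rec}. The terms with $P$ cancel, leaving
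\[
  w(n+3)\bigl(y(n+2)+y(n+1)\bigr)
  =w(n+2)y(n+1)-Q_w(n)w(n)y(n)+\bigl(Q(n)-Q_w(n)\bigr)f(n).
\]
Put $A(n)=Q_w(n)w(n)/w(n+3)$ and $B(n)=w(n+2)/w(n+3)-1$. Whenever $f(n)>0$, we
obtain
\begin{equation}\label{eq:y}
  y(n+2)\ge B(n)y(n+1)-A(n)y(n).
\end{equation}
Assume $\cert(n)$. Then $h(n+1)>0$ and $y(n+1)>0$, so it remains to prove
$y(n+2)>\lambda(n+1)y(n+1)$.

In case (a) we have $A(n)<0\le B(n)$, and \eqref{eq:y} gives $y(n+2)>0$.

In case (b) we have $A(n)>0$. The sequence $v$ solves \eqref{eq:rec} with
$Q_v\ge Q_w$ in place of $Q$, so \eqref{eq:y} also holds with $-u=\Delta(v/w)$ in
place of $y$. Dividing that inequality by $-u(n+1)$ gives
$B(n)-\lambda(n+1)\ge A(n)/\lambda(n)$. Therefore, as soon as $f(n)>0$ and
$y(n+1)>0$, \eqref{eq:y} yields
\begin{equation}\label{eq:sturm}
  y(n+2)-\lambda(n+1)y(n+1)\ge
  \frac{A(n)}{\lambda(n)}\bigl(y(n+1)-\lambda(n)y(n)\bigr).
\end{equation}
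The right-hand side is positive by $\cert(n)$.
\end{proof}

\subsubsection{Existence of test sequences}\label{sec:test}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $g(x)=x^s(\log x)^\alpha$ and $w(n)=a^ng(n)$, with $s,\alpha\in\R$ arbitrary
for now.

\medskip\noindent\emph{Step 1: the leading term of $Q_w-R_P$.}
Write the shift as $1+\Delta$. Then
$Q_wg=\bigl(a^3(1+\Delta)^3-a^2(1+\Delta)^2-aP(1+\Delta)\bigr)g$, and
\eqref{eq:a} turns this into
\begin{equation}\label{eq:delta}
  (Q_w-R_P)\,g=(a^3-a^2-aP-R_P)\,g-a(P-p_0)\,\Delta g
  +a^2\sigma\,\Delta^2g+a^3\Delta^3g .
\end{equation}
The coefficient of $\Delta^kg$ on the right is $e_kn^{k-m}+O(n^{k-m-1})$, where
$m$ and $e_k$ are read off from the definition of $R_P$. In the last row,
$\tau=\sqrt{(1+9p_2)/3}\ge0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cccc}
 & m & e_0 & e_1 & e_2 & e_3\\\hline
\text{(II-1)} & 2 & (a\sigma+p_1)^2/(4\sigma) & -ap_1 & a^2\sigma & 0\\
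\text{(II-2)} & 2 & -p_2/3 & -p_1/3 & 0 & 0\\
\text{(II-3)} & 3 & p_2/3+2\tau^3/27 & -p_2/3 & 0 & 1/27
\end{array}
\]
We have $g^{(j)}(x)=O(x^{-j}g(x))$ for each $j$, and $g(x+\xi)=O(g(x))$ for
$0\le\xi\le3$. By the mean value theorem,
$\Delta^kg(n)=g^{(k)}(n)+O(n^{-k-1}g(n))$ for $k\le3$. Moreover
$x^kg^{(k)}=\vartheta(\vartheta-1)\cdots(\vartheta-k+1)g$, where
$\vartheta=x\frac{d}{dx}$. Hence \eqref{eq:delta} becomes
\begin{equation}\label{eq:lead}
  Q_w(n)=R_P(n)+\frac1{n^m}\,\frac{(\varphi(\vartheta)g)(n)}{g(n)}+O(n^{-m-1}),
\end{equation}
with the indicial polynomial $\varphi(z)=e_0+e_1z+e_2z(z-1)+e_3z(z-1)(z-2)$.

\medskip\noindent\emph{Step 2: the choice of $s$.}
In the three cases, $\varphi(z)$ equals
\[
  a^2\sigma\Bigl(z-\frac12-\frac{p_1}{2a\sigma}\Bigr)^2,\qquad
  -\frac{p_2+p_1z}{3},\qquad
  \frac{(z-1-\tau)^2(z-1+2\tau)}{27},
\]
respectively. (For the last one, note that
$27\varphi(z)=(z-1)^3-3\tau^2(z-1)+2\tau^3$.) In (II-1) and (II-3), let $s$ be
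the multiple root, $\frac12+\frac{p_1}{2a\sigma}$ or $1+\tau$. In (II-2), where
$p_1>0$, let $s$ be an integer so large that $Q\ge R_P+\varphi(s)x^{-2}$. In
every case,
\begin{equation}\label{eq:QR}
  Q\succeq_{m+1}R,\qquad\text{where }R:=R_P+\varphi(s)x^{-m}.
\end{equation}

\medskip\noindent\emph{Step 3: the choice of $\alpha$.}
The polynomial $\varphi(s+X)-\varphi(s)$ is $a^2\sigma X^2$, $-p_1X/3$ or
$X^2(X+3\tau)/27$. Let $\kappa X^\mu$ be its lowest nonzero term. Then $\kappa<0$
if $\mu=1$, and $\kappa>0$ if $\mu$ is $2$ or $3$. Take $J=(0,1)$ if $\mu\le2$
and $J=(1,2)$ if $\mu=3$. For $\alpha\in J$,
\[
  \gamma:=-\kappa\,\alpha(\alpha-1)\cdots(\alpha-\mu+1)>0 .
\]
In the variable $t=\log x$ we have $\vartheta=d/dt$ and $g=e^{st}t^\alpha$, so
\[
  \frac{\varphi(\vartheta)g}{g}=\frac{\varphi(s+\vartheta)\,t^\alpha}{t^\alpha}
  =\varphi(s)-\gamma t^{-\mu}+O(t^{-\mu-1}).
\]
For $\alpha=0$, which gives $v(n)=a^nn^s$, the same quotient is exactly
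$\varphi(s)$. Thus \eqref{eq:lead} yields
\begin{equation}\label{eq:gain}
  Q_v(n)=R(n)+O(n^{-m-1}),\qquad
  Q_w(n)=R(n)-\frac{\gamma+O(1/\log n)}{n^m(\log n)^\mu}.
\end{equation}

By \eqref{eq:QR} and \eqref{eq:gain}, $Q_w(n)<Q(n)$ and $Q_w(n)<Q_v(n)$ for large
$n$. Recall that $R$ is a polynomial in $1/x$ of degree at most $m$. If $R>0$,
then \eqref{eq:gain} shows that $Q_w$ is eventually positive, and (b) holds
because $v/w=(\log n)^{-\alpha}$ is strictly decreasing. If $R\le0$, then $Q_w$
is eventually negative. Also, either $a<1$, or $a=1$ and $s=(2+p_1)/4<0$. So $w$
is eventually decreasing, and (a) holds.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:procedure}}

Assume the coefficient condition. Take $w$, $v$ and $N$ from
Lemma~\ref{lem:test}, with $\alpha$ the midpoint of $J$, and enlarge $N$ so that
$P(n)\le0$ for $n\ge N$. The next lemma identifies the solutions that the
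certificate detects.

\begin{lemma}\label{lem:growth}
Let $f$ be a solution of \eqref{eq:rec}.
\begin{enumerate}
\item[\textup{(i)}] If $\cert(n)$ holds for some $n\ge N$, then $f/w\to\infty$.
\item[\textup{(ii)}] If $f$ is positive and $\cert(n)$ fails for all $n\ge N$,
then $f/w$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:procedure}]
We first check that $N$ can be computed. Exact arithmetic with real algebraic
numbers determines the case, the numbers $a$, $s$, $\mu$, $\gamma$, the sign of
$R$, and a constant and a threshold for \eqref{eq:QR}. Every $O$-term in the
proof of Lemma~\ref{lem:test} arises from expanding a given rational function or
from derivatives of the explicit function $g$. It therefore has a computable
constant and a computable range of validity. So \eqref{eq:gain} gives computable
thresholds for $Q_w<Q$, for $Q_w<Q_v$ and for the sign of $Q_w$. Since $P\le0$,
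we have $a\le\frac23$, and a threshold for $w$ to decrease is computable as well.

Having computed $N$, the procedure runs through $k=0,1,2,\dots$ as follows.
\begin{enumerate}
\item Compute $f(k)$ exactly. If $f(k)\le0$, answer ``No''.
\item For $N\le n\le k$, evaluate both sides of the inequalities \eqref{eq:cert}
to within $2^{-k}$. If this confirms $\cert(n)$ for some $n$, answer ``Yes''.
\end{enumerate}
The answers are correct by Lemma~\ref{lem:comparison}. The inequalities are
strict, so any valid certificate is confirmed at some stage. Hence the procedure
runs forever exactly when $f$ is positive and $\cert(n)$ fails for all $n\ge N$.

Let $H(P,Q)$ be the subspace of initial values for which $f/w$ is bounded on
$n\ge N$. Lemma~\ref{lem:growth} gives the stated description of termination.
Some solution satisfies $\cert(N)$, so $H(P,Q)\ne\R^3$ by
Lemma~\ref{lem:growth}(i).
\end{proof}

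\begin{proof}[Proof of Lemma~\ref{lem:growth}]
(i) Let $\widetilde w$ be the test sequence for some $\widetilde\alpha\in J$ with
$\widetilde\alpha>\alpha$. The proof of Theorem~\ref{thm:main} gives a solution
$\widetilde f$ such that $\widetilde f/\widetilde w$ is eventually positive and
increasing. In particular $\widetilde f/w\to\infty$. If $f$ satisfies $\cert(n)$,
then so does $f-\varepsilon\widetilde f$ for some $\varepsilon>0$. By
Lemma~\ref{lem:comparison}, $f>\varepsilon\widetilde f$ from $n$ on.

(ii) Since $h>0$, it suffices to bound $h$ from above. Let $n\ge N$.

In case (a), the definition of $Q_w$ gives
$0<-A(n)=B(n)+P(n)w(n+1)/w(n+3)\le B(n)$. Suppose that $y(n+1)>0$. Then
$y(n+2)\le0$, because $\cert(n+1)$ fails. By \eqref{eq:y},
\[
  0\ge-A(n)\bigl(y(n+1)+y(n)\bigr)=-A(n)\bigl(h(n+2)-h(n)\bigr).
\]
So $h(n+2)\le\max\{h(n),h(n+1)\}$ whatever the sign of $y(n+1)$, and $h$ is
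bounded.

In case (b), we have $y(n+1)\le\max\{0,\lambda(n)y(n)\}$, since otherwise
\eqref{eq:sturm} would give $\cert(n+1)$. By induction, $y(n)\le Ku(n)$ with
$K=\max\{0,y(N)/u(N)\}$. The sum of $u=-\Delta(v/w)$ telescopes, and we get
$h(n)\le h(N)+Kv(N)/w(N)$.
\end{proof}

\section{Application}

The following recurrence lies exactly on the boundary in case (II-3).

\begin{example}
Let
\[
  P(x)=-\frac13-\frac1{9(x+1)^2},\qquad
  Q(x)=\frac1{27}+\frac1{27(x^2+x+1)}.
\]
Here $p_2=-\frac19$ and $p_3=\frac29$, so $R_P=\frac1{27}(1+x^{-2}-x^{-3})$ and
$Q=R_P+O(x^{-4})$. The indicial polynomial is $(z-1)^3/27$, which leads to
$v(n)=3^{-n}n$. A direct calculation gives
\[
  Q_v(n)=\frac1{27}+\frac1{27(n^2+n)} .
\]
This is slightly larger than $Q(n)$, so $v$ is not a test sequence. For
$w(n)=3^{-n}n(\log n)^{3/2}$, however, \eqref{eq:gain} gives
\[
  Q_w(n)=Q_v(n)-\frac{1+o(1)}{72\,n^3(\log n)^3},
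\]
which is eventually smaller than $Q(n)$. By Theorem~\ref{thm:procedure}, the
positivity of a solution is decidable unless it is $O(3^{-n}n(\log n)^{3/2})$.
Neither assumption (1) nor (2) of \cite[Theorem~3.6]{Hag26} holds for this
recurrence.
\end{example}

\section{Future work}

The hypothesis $P\le0$ in Theorem~\ref{thm:procedure} is essential to our
argument only in case (a) of Lemma~\ref{lem:growth}(ii), and it would be good to
remove it. Step~2 of the proof of Lemma~\ref{lem:test} shows that, in (II-1) and
(II-3), the boundary $R_P$ is where two roots of the indicial polynomial meet.
This may help with the conjecture that (II) is also necessary when $\lim P<1$
\cite[Conjecture~3.3]{Hag26}, which we have not proved. For recurrences of order
$r$, a natural next step is to seek a version of Lemma~\ref{lem:comparison} with
$r-1$ comparison sequences.

\begin{thebibliography}{99}

\bibitem{Cop71} W.~A. Coppel.
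\emph{Disconjugacy}. Lecture Notes in Mathematics 220, Springer, 1971.

\bibitem{GK05} S.~Gerhold and M.~Kauers.
A procedure for proving special function inequalities involving a discrete
parameter. In \emph{Proc.\ ISSAC 2005}.

\bibitem{Hag26} F.~Hagihara.
Positivity proofs for third-order holonomic sequences via differences scaled by
rational functions. arXiv:2611.10920, 2026.

\bibitem{HK25} F.~Hagihara and A.~Kawamura.
The ultimate signs of second-order holonomic sequences. arXiv:2506.14751, 2025.

\bibitem{Han61} M.~Hanan.
Oscillation criteria for third-order linear differential equations.
\emph{Pacific J. Math.} 11 (1961), 919--944.

\bibitem{Har48} P.~Hartman.
On the linear logarithmico-exponential differential equation of the second
order. \emph{Amer. J. Math.} 70 (1948), 764--779.

\bibitem{Har78} P.~Hartman.
Difference equations: disconjugacy, principal solutions, Green's functions,
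complete monotonicity. \emph{Trans. Amer. Math. Soc.} 246 (1978), 1--30.

\bibitem{Hil48} E.~Hille.
Non-oscillation theorems. \emph{Trans. Amer. Math. Soc.} 64 (1948), 234--252.

\bibitem{Ibr25} A.~Ibrahim.
Positivity proofs for linear recurrences with several dominant eigenvalues.
arXiv:2503.14264, 2025.

\bibitem{IS24} A.~Ibrahim and B.~Salvy.
Positivity proofs for linear recurrences through contracted cones.
arXiv:2412.08576, 2024.

\bibitem{KP10} M.~Kauers and V.~Pillwein.
When can we detect that a P-finite sequence is positive?
In \emph{Proc.\ ISSAC 2010}.

\bibitem{Kne93} A.~Kneser.
Untersuchungen \"uber die reellen Nullstellen der Integrale linearer
Differentialgleichungen. \emph{Math. Ann.} 42 (1893), 409--435.

\bibitem{Li26} Z.~Li.
Positivity of arbitrary-order P-recursive sequences with a unique dominant root.
arXiv:2605.17013, 2026.

\bibitem{LT01} F.~Luef and G.~Teschl.
On the finiteness of the number of eigenvalues of Jacobi operators below the
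essential spectrum. arXiv:math/0109213, 2001.

\end{thebibliography}

\end{document}
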